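\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The Rankin--Selberg Integral for $SU_{2,2}$ at All Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{Key words and phrases: Adjoint $L$-function, local functional equation, unitary groups.}}

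\begin{abstract}
We develop the local theory of the integral on $F_4$ which Bump and Ginzburg attached to $GL_4$ and Ma attached to $SU_{2,2}$. Over every local field of characteristic zero, for every generic representation and every twist, the local integrals satisfy a functional equation with the Artin adjoint $\gamma$-factor. We then show that, for any factorizable generic cusp form, a suitable section makes the global integral equal to the complete twisted adjoint $L$-function.
\end{abstract}

\section{Introduction}

Bump and Ginzburg \cite{BG} represented the adjoint $L$-function of $GL_4$ by means of an Eisenstein series on $F_4$. Ma \cite{Ma} carried the construction over to $SU_{2,2}$, proved that the integral is Eulerian, and evaluated it at the inert places where all data are unramified. This identifies a partial $L$-function, up to finitely many unknown local integrals.

In this paper we treat the missing places, which may be ramified, dyadic or archimedean. We handle both groups together and allow a twist by any Hecke character $\chi$. For every irreducible generic representation, Theorem~\ref{FE} shows that the local integrals satisfy a functional equation with the Artin $\gamma$-factor, and that good sections give entire multiples of the Artin $L$-factor. Theorem~\ref{Lfactor} shows that the $L$-factor is itself one of the integrals, whichever nonzero Whittaker function and Schwartz function are prescribed. It follows in Theorem~\ref{global} that the global integral can be made equal to the complete $L$-function $L(s,\pi,\Ad\otimes\chi)$. As far as we know, these results are new for $GL_4$ as well.

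Two local points are left open, and neither affects the global theorem. Theorem~\ref{Lfactor} has a condition on exponents. All local components of generic cusp forms satisfy it, but we have not removed it for the other generic representations. Also, the functional equation contains an absolute constant $\pm2^j$, which we do not compute.

\section{The Groups}

Here we choose coordinates on $F_4$ and list the orbits which govern both the unfolding and the local theory.

Let $k$ be a field of characteristic zero, let $\rho\in k^\times$, and put $E=k[\sqrt\rho]$. This means $k\times k$ if $\rho$ is a square. We identify algebraic groups with their groups of $k$-points. Let $H$ be the split group $F_4$, with maximal torus $T_H$ and the Chevalley basis $\{X_\beta\}$ of \cite[\S2]{Ma}. Its roots are
\[
\pm e_i,\qquad \pm e_i\pm e_j,\qquad \half(\pm1,\pm1,\pm1,\pm1),
\]
with simple roots $e_2-e_3$, $e_3-e_4$, $e_4$, $\half(1,-1,-1,-1)$. The cocharacters are the integer vectors with even sum. We write $U_\beta$ for a root group and $u_\beta$ for the coordinate of $u$ along $\beta$. An asterisk in a subscript means the product over all roots of the indicated shape.

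For a cocharacter $\mu$, let $P_\mu$ be the parabolic subgroup whose roots satisfy $\langle\beta,\mu\rangle\ge0$. Put
\[
\lambda=(-2,1,0,1),\qquad P=P_\lambda .
\]
This is the conjugate by $\gamma_0$ of the group called $P$ in \cite{Ma}, so $\gamma_0$ disappears from our formulas. We also regard $\lambda$ as a character of $P$. Then $\delta_P=|\lambda|^5$.

Let $Q=P_{2e_1}$, with unipotent radical $V$. The center $C$ of $V$ has roots $e_1$ and $e_1\pm e_j$. It is the standard representation of the derived group $Spin_7$ of the Levi subgroup of $Q$. Put
\[
X=U_{\frac12(1,-1,*,*)},\qquad Y=U_{\frac12(1,1,*,*)},\qquad l(c)=\rho\,c_{e_1-e_4}+c_{e_1+e_4}\quad(c\in C).
\]
The stabilizer $G$ of $l$ in $Spin_7$ is $Spin(\ker l)\cong SU_{2,2}$. It is $SL_4$ if $\rho$ is a square, and then $U_{2,2}$ means $GL_4$.

Let $B=TN$ be the stabilizer in $G$ of the flag $\langle X_{e_1+e_2}\rangle\subset\langle X_{e_1+e_2},X_{e_1+e_3}\rangle$. Here $T$ lies in the Levi subgroup with roots $\pm e_4$, and $N$ lies in $U_{e_2-e_3}U_{e_2+e_3}U_{(0,1,0,*)}U_{(0,0,1,*)}$. Thus $e_1,e_2,e_3$ are characters of $T$, the first is trivial, and $\delta_B=|e_2|^4|e_3|^2$.

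The stabilizer of the plane is the Klingen parabolic subgroup $P_{Kl}$. The stabilizer of the line is the Siegel parabolic subgroup $P_S=M_SN_S$, where $M_S=\{m\in GL_2(E):\det m\in k\}$ and $\det=e_2$. Let $D\cong GL_2(k)$ be the subgroup of $M_S$ generated by $U_{\pm e_3}$ and the cocharacters $(0,1,1,0)$, $(0,1,-1,0)$. These cocharacters become $\diag(y,1)$ and $\diag(1,y)$. Put $N_0=N_SU_{e_3}=N\cap P$.

\begin{lemma}\label{orbits}
The points of $P\backslash H$ whose stabilizer in $C$ lies in $\ker l$ form three $GV$-orbits. They are represented by the points with stabilizer $P_\mu$ in the following table, and the last orbit is open. Here $X_\mu$ is the part of $X$ which commutes with $V_\mu$ modulo $\ker l$.
\[
\begin{array}{c|c|c|c}
\mu & G\cap P_\mu & V_\mu=V\cap P_\mu & X_\mu\\ \hline
(-1,2,1,0) & B & YU_{e_1+e_2}U_{e_1+e_3} & 1\\
(-2,1,1,0) & P_{Kl} & U_{\frac12(1,1,1,*)} & U_{\frac12(1,-1,1,*)}\\
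\lambda & DN_S & U_{\frac12(1,1,*,1)} & U_{\frac12(1,-1,*,-1)}
\end{array}
\]
\end{lemma}

\begin{proof}
The Weyl orbit of $\lambda$ consists of the signed permutations of $(2,1,1,0)$. So the $Q$-orbits are given by
\[
\mu=(2,1,1,0),\ (1,2,1,0),\ (0,2,1,1),\ (-1,2,1,0),\ (-2,1,1,0).
\]
On the first three, the stabilizer in $C$ contains the orthogonal complement of a maximal isotropic subspace. The anisotropic form $l$ cannot vanish on it.

On the fourth, the $V$-orbits are the flags $C_1\subset C_2$ of an isotropic line and plane, and the stabilizer in $C$ is $C_2$. The flags inside $\ker l$ form one $G$-orbit.

On the fifth, the $V$-orbits are the isotropic planes, and the stabilizer in $C$ is trivial. The planes inside $\ker l$ form one $G$-orbit. Any other plane meets $\ker l$ in a line, which we move to $C_1=\langle X_{e_1+e_2}\rangle$. Such planes through $C_1$ correspond to the vectors of a fixed nonzero norm in $(C_1^\perp\cap\ker l)/C_1$. The group $M_S$ maps onto the special orthogonal group of this space, so it acts transitively on them. The plane attached to $\lambda$ is $\langle X_{e_1+e_2},X_{e_1+e_4}\rangle$, with stabilizer $DN_S$. The last two columns are read off from the roots.
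\end{proof}

\section{The Global Integral}

Over a local field $F$, let $\psi$ be a nontrivial additive character and $\eta$ the character of $F^\times$ attached to $E$. The Weil representation $\omega$ of $GV$ acts on the smooth functions $\phi$ on $V$ which are Schwartz on $X$ and satisfy $\phi(ycu)=\psi(l(c))\phi(u)$ for $y\in Y$, $c\in C$. The group $V$ acts by right translation, and
\begin{equation}\label{weil}
\omega(p)\phi(u)=\eta(e_2(p))\,|e_2(p)|\,\phi(p^{-1}up)\qquad(p\in P_S);
\end{equation}
see \cite[\S3]{Ma}. In the first two rows of Lemma~\ref{orbits}, formula \eqref{weil} shows that the unipotent radical of $G\cap P_\mu$ acts trivially on the restrictions $\phi|_{X_\mu}$.

Let $x_0=\exp X_{\frac12(1,-1,1,-1)}$. We identify $X_\lambda$ with $F^2$ so that $d^{-1}x_0d=(0,1)d$ for $d\in D$. For $n\in N$, the commutator relations give $\omega(n)\phi(x_0)=\psi(\pm\rho\,n_{e_2-e_3})\phi(x_0)$. We normalize $X_{e_2-e_3}$ so that the sign is $+$, and put
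\[
\psi_N(n)=\psi(\rho\,n_{e_2-e_3}+\rho\,n_{e_3-e_4}).
\]
Whittaker functions will transform by $\psi_N^{-1}$, and ``generic'' refers to this character.

For a unitary character $\chi$ of $F^\times$, let $\cI(s,\chi)$ be the space of smooth functions on $H$ with
\[
f(pg)=\chi(\lambda(p))\,|\lambda(p)|^{s+2}f(g)\qquad(p\in P).
\]
Our $s$ is the quantity $5s-2$ of \cite{Ma}. A \emph{section} $f_s$ is a family whose restriction to the standard maximal compact subgroup is meromorphic in $s$. If $F$ is nonarchimedean, we require it to be fixed by one compact open subgroup. The local integral is
\begin{equation}\label{local}
Z(s,W,\phi,f_s)=\int_{N_0\backslash G}\int_{V_\lambda\backslash V}W(g)\,f_s(ug)\,\omega(ug)\phi(x_0)\,du\,dg .
\end{equation}

Now let $K$ be a number field with adele ring $\A$, and use the same notation adelically. Write $[G]=G(K)\backslash G(\A)$. Let $\varphi$ be a cusp form on $G(\A)$, $\theta_\phi$ the theta series of $\phi$, and $\mathcal E(g,f_s)$ the Eisenstein series of $f_s$. The latter is meromorphic also for smooth sections \cite{La}. The global integral is
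\[
I(\varphi,\phi,f_s)=\int_{[G]}\int_{[V]}\varphi(g)\,\mathcal E(ug,f_s)\,\theta_\phi(ug)\,du\,dg .
\]

\subsection{The Unfolding}

The following is \cite[Theorem 3.2]{Ma} when $\chi=1$ and $\rho$ is not a square. We recall the argument to show that it needs neither assumption.

\begin{proposition}\label{unfold}
If the Whittaker coefficient $W_\varphi=\prod W_v$, $\phi$ and $f_s$ are factorizable, then for $\re s\gg0$
\[
I(\varphi,\phi,f_s)=\prod_vZ(s,W_v,\phi_v,f_{s,v}).
\]
\end{proposition}

\begin{proof}
Unfold the Eisenstein series into a sum over $GV(K)$-orbits. The integration over $C$ removes the orbits not listed in Lemma~\ref{orbits}. For the others, integrating $\theta_\phi$ over $[V_\mu]$ leaves the sum over $X_\mu(K)$. The first two orbits then contribute zero by cuspidality, and so does the term $x=1$ of the third.

The remaining points of $X_\lambda(K)$ form the $D(K)$-orbit of $x_0$, whose stabilizer is $\{\diag(y,1)\}U_{e_3}$. Finally, expand the $(N_0,\psi_N)$-coefficient of $\varphi$ along $N/N_0$. The constant term vanishes by cuspidality, and the other terms are $W_\varphi(\diag(y,1)g)$ with $y\in K^\times$. This gives the adelic form of \eqref{local}.
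\end{proof}

\subsection{The Relation With Earlier Work}

Call $(F,\rho,\psi,\chi)$ \emph{unramified} if $F$ has odd residual characteristic, $\rho$ is a unit, and $\psi,\chi$ are unramified. For such data and the normalized spherical vectors,
\begin{equation}\label{unr}
Z(s,W^\circ,\phi^\circ,f^\circ_s)=\frac{L(s,\pi,\Ad\otimes\chi)}{b(s,\chi)},
\end{equation}
where
\[
b(s,\chi)=L(s+2,\chi)L(s+1,\chi)L(2s+2,\chi^2)L(2s+1,\chi^2)L(2s,\chi^2)L(3s,\chi^3)L(4s,\chi^4).
\]
An unramified $\chi$ only shifts $s$. So for nonsquare $\rho$ this is \cite[Theorem 4.10]{Ma}. For square $\rho$ it is the unramified computation of \cite{BG}, after the conjugation and change of polarization described in \cite[\S3.1]{Ma}. We need the square case only at almost all places of a number field.

For the analogous integrals on $G_2$, attached to $GL_3$ and $SU_{2,1}$, local functional equations are due to Hundley and Zhang \cite{HZ} and to Tian \cite{Ti}, and real test vectors are given in \cite{TV}. That the Artin factor appears for every generic representation is stated in \cite{HZ} as an expectation.

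Our plan is the one Beuzart-Plessis \cite{BP} used for the Asai integrals: obtain the local functional equation from the global one on a dense set, and continue it in the inducing parameter. In his setting the split places were already understood. Here no ramified or archimedean case is available, and we use instead the rigidity of a product formula. The globalization by Poincar\'e series follows \cite[\S16.3]{SV} and \cite[Appendix A]{ILM}. Good sections go back to Piatetski-Shapiro and Rallis, and we use them in the form of \cite{Ya}.

\section{The Local Computations}

From now on $F$ is any local field of characteristic zero. If $F$ is archimedean, representations are smooth Fr\'echet representations of moderate growth. Otherwise they carry the finest locally convex topology, and completions can be ignored.

\subsection{The Zeta-Integral Side}

Let $B''$ be the Borel subgroup of $H$ whose roots are positive on $(2,8,3,1)$. Let $B'\subset P$ be the Borel subgroup which agrees with $B''$ on the Levi subgroup of $P$. Then $\cI(s,\chi)$ lies in the normalized principal series of $B'$ with character $\chi(\lambda)|\Lambda|$, where
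\[
\Lambda=(\half-2s,\ s-\tfrac32,\ -\half,\ s-\half).
\]
Extend $\psi_N$ trivially to $V$, and put
\[
\cL_s(f,\phi)=\int_{N_0V_\lambda\backslash NV}f(h)\,\omega(h)\phi(x_0)\,\psi_N(h)^{-1}dh .
\]
Then
\begin{equation}\label{ZL}
Z(s,W,\phi,f)=\int_{N\backslash G}W(g)\,\cL_s(gf,\omega(g)\phi)\,dg .
\end{equation}

\begin{proposition}\label{estimate}
The form $\cL_s$ continues holomorphically to $\re s>\frac13$. Locally uniformly in this half-plane, there are $A>0$ and continuous seminorms $p,p'$ such that
\[
|\cL_s(tf,\omega(t)\phi)|\le p(f)\,p'(\phi)\,\delta_B(t)^{1/2}\,|e_2(t)|^{\re s}\,(1+|e_3(t)|)^A\qquad(t\in T).
\]
\end{proposition}

\begin{proof}
The domain of integration is also the quotient of the standard maximal unipotent subgroup of $H$ by its intersection with $P$. So for $\re s\gg0$ the integral is dominated by an intertwining integral. Put $\sigma=\re s$.

\step{Step 1 - Isolating an integral in eight variables.}
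Let $\mu_1=(1,2,1,0)$, and let $U$ be the intersection of $Q$ with the unipotent radical of $P_{\mu_1}$. It has dimension $17$, contains $N$, and is normalized by $T$ and $x_0$. The formula
\[
\psi_U(u)=\psi(\rho u_{e_1-e_4}+u_{e_1+e_4}-\rho u_{e_2-e_3}-\rho u_{e_3-e_4})
\]
defines a character of $U$, since all four roots pair to $1$ with $\mu_1$. It is trivial on $U^0=U\cap x_0Px_0^{-1}$. Indeed, of the roots of $U\cap P$ which pair to $1$ with $\mu_1$, three belong to $N_0V_\lambda$, where the claim is the invariance of the integrand of $\cL_s$. The fourth is $e_3+e_4$, whose root group commutes with $x_0$. Put
\[
\cL^1_s(f)=\int_{U^0\backslash U}f(x_0^{-1}u)\,\psi_U(u)\,du .
\]

Let $C'=U_{e_1-e_2}U_{e_1-e_3}$, so that $NV=(NV\cap U)C'X$. The groups $U^0$, $NV\cap U$ and $NV\cap U^0=x_0N_0V_\lambda x_0^{-1}$ have dimensions $9$, $15$ and $7$. Hence $NV\cap U$ acts transitively on $U^0\backslash U$. Replacing $h$ by $x_0^{-1}h$ in $\cL_s$ gives
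\[
\cL_s(f,\phi)=\int_{C'}\int_X\phi(x)\,\cL^1_s(yxf)\,dx\,dy .
\]
The group $C'X$ is normalized by $T$, with modulus $|e_2|^{-3}|e_3|^{-1}$. Put $f_1=\int_X\phi(x)\,xf\,dx$, which depends continuously on $f$ and $\phi$. By \eqref{weil},
\begin{equation}\label{Lt}
\cL_s(tf,\omega(t)\phi)=\eta(e_2(t))\,|e_2(t)|^{-2}|e_3(t)|^{-1}\int_{C'}\cL^1_s(tyf_1)\,dy .
\end{equation}

\step{Step 2 - Convergence of $\cL^1_s$.}
The roots $\beta$ of $U$ outside $P$, and the numbers $-\langle\Lambda,\beta^\vee\rangle$, are
\[
\begin{array}{c|c|c|c|c|c|c|c}
e_3-e_4&e_1+e_4&e_1+e_2&e_1+e_3&\frac12(1,1,-1,-1)&\frac12(1,1,1,-1)&e_1-e_4&e_1\\ \hline
s&s&s+1&2s&2s&2s+1&3s-1&4s-1
\end{array}
\]
These are exactly the roots of $B''$ outside $B'$, and their sum is $(6,2,2,-2)$. By the Gindikin--Karpelevich formula, $\cL^1_s$ converges absolutely for $\sigma>\frac13$, and
\[
|\cL^1_s(gf)|\ll\|f\|_\infty\,f''(x_0^{-1}g).
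\]
Here $\|f\|_\infty$ is the supremum on the maximal compact subgroup, and $f''$ is the spherical function which transforms under $B''$ by $|\Theta|$, where
\[
\Theta=(\sigma+2)\lambda+(6,2,2,-2)=(2-2\sigma,\ \sigma+4,\ 2,\ \sigma).
\]

\step{Step 3 - Bounding $f''(x_0^{-1}t)$.}
Write $t=nt'\kappa$, with $n\in U_{e_4}$, $t'\in T_H$, and $\kappa$ in the maximal compact subgroup of the $SL_2$ attached to $e_4$. Since $t$ fixes $l$,
\[
1=l(\Ad(t^{-1})X_{e_1+e_4})=e_4(t')^{-1}\,l(\Ad(\kappa^{-1})X_{e_1+e_4}).
\]
So $|e_4(t')|\ll1$. Next, $x_0^{-1}nt'=nt'x'$ with $x'\in U_{\frac12(1,-1,1,*)}$. This element is lower unipotent in the $SL_3$ whose simple roots for $B''$ are $e_4$ and $\half(-1,1,-1,-1)$. The weight $\Theta$ takes the value $2\sigma>0$ on both coroots, so $f''(x')\le1$. Therefore
\[
f''(x_0^{-1}t)\ll|e_2(t)|^{\sigma+4}|e_3(t)|^2 .
\]

\step{Step 4 - The integral over $C'$.}
For $j=2,3$, choose $S_j$ in the span of $X_{e_j}$, $X_{e_j\pm e_4}$ so that $[X_{e_1-e_j},S_j]$ is the $G$-fixed vector $c_l\in C$ with $l(c_l)=1$. Writing $y_j=y_{e_1-e_j}$, we have $\Ad(ty)S_j=e_j(t)S_j+y_jc_l$. Hence
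\[
\cL^1_s(ty\exp(rS_j)f_1)=\psi\bigl(-r(y_j+b_je_j(t))\bigr)\,\cL^1_s(tyf_1),
\]
where $b_2=0$ and $b_3$ is a constant. Differentiate in $r$, or take $r$ small if $F$ is nonarchimedean. As $f''(gy)\ll f''(g)(1+\|y\|)^{A'}$, we get for every $n$
\[
|\cL^1_s(tyf_1)|\le p_n(f_1)\,f''(x_0^{-1}t)\,(1+\|y\|)^{A'}\,\bigl(1+|y_2|+|y_3+b_3e_3(t)|\bigr)^{-n}.
\]
Thus \eqref{Lt} converges for $\sigma>\frac13$, and Step 3 gives the stated bound.
\end{proof}

The intertwining integral in the first lines of this proof, together with the bound on $e_4(t')$ in Step 3, also shows that \eqref{local} converges absolutely for $\re s\gg0$.

A \emph{family} is $\pi_\xi=\Ind(\sigma_\xi)$, where $\sigma$ is an irreducible generic tempered representation of a standard Levi subgroup of $G$ and $\xi$ runs over the complex unramified twists. The Jacquet integral $W_{h,\xi}$ of $h\in\pi_\xi$ is entire in $\xi$. For each $\xi$ it gives the unique nonzero Whittaker functional up to a scalar. So if $\pi$ is a generic irreducible quotient of $\pi_\xi$, its Whittaker model consists of the $W_{h,\xi}$.

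By \cite[\S\S2.6--2.7]{BP} there is $c>0$ such that, for $2\delta>c\|\re\xi\|$ and all $n$,
\[
|W_{h,\xi}(t\kappa)|\ll\delta_B(t)^{1/2}\prod_\alpha|\alpha(t)|^{-\delta}(1+|\alpha(t)|)^{-n}.
\]
Here $\alpha$ runs over the three absolute simple roots of $G$ and $\kappa$ over a maximal compact subgroup. The bound is locally uniform in $\xi$ and continuous in $h$. Since $|e_2|=\prod|\alpha|^{n_\alpha}$ with all $n_\alpha\ge\half$, formula \eqref{ZL} gives the following.

\begin{corollary}\label{conv}
For holomorphic $f_s$, the function $Z(s,W_{h,\xi},\phi,f_s)$ is holomorphic in $(s,\xi)$ and continuous in the data for $\re s>\max(\frac13,c\|\re\xi\|)$.
\end{corollary}

In particular we may write $Z(s,\nu,f_s)$ for $\nu$ in the completed tensor product $\cV=\pi\,\widehat\otimes\,\omega$.

We now normalize the intertwining operator. As $\beta$ runs over the twenty roots outside $P$, the numbers $-\langle\Lambda,\beta^\vee\rangle$ form seven strings $ms-j,\ ms-j+1,\dots,\ ms+j-m$, where
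\[
(m,j)\in J=\{(1,2),(1,1),(2,3),(2,2),(2,1),(3,2),(4,3)\}.
\]
Note that $b(s,\chi)=\prod_JL(ms+j-m+1,\chi^m)$. Fix $w\in H(\mathbb Z)$ representing the Weyl element $-1$, and let $\bar R$ be the unipotent radical opposite to $P$, with the self-dual measure. Put
\[
\cM f(g)=\int_{\bar R}f(uwg)\,du,\qquad \cM^*(s,\chi)=\prod_J\gamma(ms-j,\chi^m,\psi)\cdot\cM .
\]
Both operators map $\cI(s,\chi)$ to $\cI(1-s,\chi^{-1})$.

\begin{lemma}\label{M}
\begin{enumerate}
\item[(1)] $\cM^*(1-s,\chi^{-1})\cM^*(s,\chi)=\pm1$, and $\cM^*$ is holomorphic for $|\re s-\half|<\frac1{24}$.
\item[(2)] If $F$ is nonarchimedean and $\psi,\chi$ are unramified, then $\cM^*b(s,\chi)f_s^\circ=b(1-s,\chi^{-1})f_{1-s}^\circ$.
\item[(3)] Replacing $\psi(x)$ by $\psi(ax)$ multiplies $\cM^*$ by $\chi(a)^{15}|a|^{15(s-1/2)}$.
\item[(4)] If $F$ is nonarchimedean, then $\cM^*(\half,1)$ is the identity.
\end{enumerate}
\end{lemma}

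\begin{proof}
Factor $\cM$ into rank one operators on the principal series. A root with number $x$ contributes $\pm(\gamma(x,\chi^m,\psi)\gamma(-x,\chi^{-m},\psi))^{-1}$ to the composite of the two operators $\cM$. Since $\gamma(x+1,\chi^m,\psi)\gamma(-x,\chi^{-m},\psi)=\pm1$, the product along each string collapses. The composite is therefore the inverse of
\begin{equation}\label{planch}
\pm\prod_J\gamma(ms-j,\chi^m,\psi)\,\gamma(m(1-s)-j,\chi^{-m},\psi).
\end{equation}
This is the first claim of (1). On $\re s=\half$ the adjoint of $\cM^*(s,\chi)$ is $\pm\cM^*(1-s,\chi^{-1})$, so $\cM^*$ is an isometry and has no pole there. All poles of the rank one operators and of the $\gamma$-factors have $m\re s\in\half\mathbb Z$ for some $m\le4$. This proves (1).

Part (2) is the Gindikin--Karpelevich formula. Part (3) follows from $\sum m=15$, $\sum j=14$ and $\dim\bar R=20$.

For (4), take $\chi=1$. Then \eqref{planch} is also the Plancherel measure of the Steinberg representation of the Levi subgroup of $P$. It vanishes at $s=\half$, because $\frac m2-j$ is $0$ for $(m,j)=(2,1)$ and is never $1$. By Harish-Chandra's criterion \cite[Corollary 5.4.2.3]{Si}, the representation induced from the Steinberg representation is irreducible. So is its Aubert dual $\cI(\half,1)$, by \cite{Au}. Thus $\cM^*(\half,1)$ is a scalar, and the scalar is $1$ by (2) and (3).
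\end{proof}

Call a section \emph{good} if $f_s$ is holomorphic for $\re s\ge\half$ and $\cM^*f_s$ is holomorphic for $\re s\le\half$. By (1), they are then holomorphic for $\re s>\frac{11}{24}$ and $\re s<\frac{13}{24}$ respectively, and $\cM^*$ preserves goodness. By (2), $b(s,\chi)f_s^\circ$ is good. There is an entire function $g_0(s)$, without zeros in $\re s>\frac{11}{24}$, such that $g_0(s)f_s$ is good for every entire section. If $F$ is nonarchimedean with $q$ elements in its residue field, we take $g_0$ to be a polynomial in $q^{-s}$.

Sections supported in the open orbit lead to the integrals
\begin{align*}
\ell_s(W,\Phi)&=\int_{U_{e_3}\backslash D}W(d)\,\Phi((0,1)d)\,\chi\eta(\det d)\,|\det d|^{s-2}\,dd\qquad(\Phi\in\mathcal S(F^2)),\\
\ell'_s(W)&=\int_{F^\times}W(\diag(y,1))\,\chi\eta(y)\,|y|^{s-3}\,d^\times y .
\end{align*}

\begin{lemma}\label{descent}
Let $\pi$ be irreducible and generic, and let $L$ be a nonzero meromorphic function on a right half-plane. Suppose that $Z(s,\nu,f_s)/L(s)$ is holomorphic there for all $\nu\in\cV$ and all entire sections. If every $Z(s,W,\phi,f_s)/L(s)$ vanishes at a point $s_0$ of the half-plane, then so do all $\ell_s/L$ and $\ell'_s/L$. In this case $L$ has a pole at $s_0$.
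\end{lemma}

\begin{proof}
By the closed graph theorem, $Z/L$ depends continuously on $\nu$. So it vanishes at $s_0$ for all $\nu\in\cV$. For $\Psi\in C_c^\infty(GV)$, define an entire section supported in the open orbit by
\[
f_{\Psi,s}(h)=\int_{DN_SV_\lambda}\Psi(ph)\,\chi(\lambda(p))^{-1}|\lambda(p)|^{-s-2}\,d_rp\qquad(h\in GV).
\]
On $D$ we have $\lambda=\det$, and $D$ acts on $N_SV_\lambda$ with modulus $|\det|^5$. Together with \eqref{weil}, this gives for $\re s\gg0$
\begin{equation}\label{open}
Z(s,\nu,f_{\Psi,s})=\ell_s(\Psi*\nu),\qquad\text{where }\ \ell_s(W\otimes\phi)=\ell_s(W,\phi|_{X_\lambda}).
\end{equation}
By the Dixmier--Malliavin theorem \cite{DM}, every vector of $\cV$ is a finite sum of vectors $\Psi*\nu$. So $\ell_s/L$ is holomorphic on the half-plane and vanishes at $s_0$. It is continuous in $\Phi$, again by the closed graph theorem.

Now let $\Psi\in C_c^\infty(D)$. Integrating $\Psi$ over the stabilizer of $(0,1)$ gives $\ell'_s(\Psi*W)=\ell_s(W,\Phi_s)$, where $\Phi_s\in C_c^\infty(F^2\setminus0)$ is entire in $s$. The claim for $\ell'_s$ follows in the same way.

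Finally, average $W$ against a Schwartz function on a one-parameter subgroup of $N\cap M_S$ on which $\psi_N$ is nontrivial. This multiplies $W(\diag(y,1))$ by an arbitrary Schwartz function of $y$. So we can make $\ell'_s(W)$ entire and nonzero at $s_0$.
\end{proof}

\begin{lemma}\label{unique}
Let $F$ be nonarchimedean and $\pi$ irreducible and generic. For all but finitely many values of $q^{-s}$, the $GV$-invariant forms on $\pi\otimes\omega\otimes\cI(s,\chi)$ make up a space of dimension at most one.
\end{lemma}

\begin{proof}
Filter $\cI(s,\chi)$ by orbits. Considering the action of $C$ shows that only the orbits of Lemma~\ref{orbits} contribute. The $V_\mu$-coinvariants of $\omega$ are $\mathcal S(X_\mu)$.

For the first two orbits, an invariant form factors through the Jacquet module of $\pi$ along $G\cap P_\mu$. The cocharacter $(0,1,1,0)$ has finitely many eigencharacters there, and acts on $\mathcal S(X_\mu)$ by a fixed character. It pairs nontrivially with $\mu$. So only finitely many values of $q^{-s}$ can occur. The same argument, with $P_S$ and $(0,2,0,0)$, applies to the quotient of $\mathcal S(X_\lambda)$ given by evaluation at the origin.

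What remains is the space of forms on $\pi_{N_0,\psi_N^{-1}}$ which transform under $\diag(y,1)$ by $|y|^{-s}$ times a fixed character. This twisted Jacquet module is a representation of the affine group $\{\diag(y,1)\}\ltimes N/N_0$. It has one copy of the Kirillov representation as a submodule, with finite-dimensional quotient. The first carries one such form, and the second carries none outside finitely many values of $q^{-s}$.
\end{proof}

\subsection{The Local Adjoint $L$-function}

Let $\pi$ be an irreducible generic representation of $G$, and let $\sgn(\pi)$ be the scalar by which $-1$ acts. Choose an irreducible representation $\tilde\pi$ of $U_{2,2}$ containing $\pi$, and let $\Pi$ be the parameter of its standard base change to $GL_4(E)$. Define the $15$-dimensional Weil--Deligne representation $\Ad(\pi)$ by
\[
\eta\otimes\As(\Pi)=\Ad(\pi)\oplus1,
\]
where the Asai representation is normalized by $\As(\mu)=\mu|_{F^\times}$ for characters. This is the representation $\Ad$ of \cite{Ma}. Its twist by $\eta$ is the adjoint representation of the $L$-group. We write $L(s,\pi,\Ad\otimes\chi)$ and $\gamma(s,\pi,\Ad\otimes\chi,\psi)$ for the Artin factors of $\Ad(\pi)\otimes\chi$. For a family, define $\Ad(\sigma_\xi)$ in the same way from the base change of the inducing data.

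We use the following standard consequences of base change \cite{KK,Mok} and of the theory of Asai factors \cite{BP}.
\begin{enumerate}
\item[(A1)] $\Ad(\pi)$ is self-dual with determinant $1$. It does not depend on $\tilde\pi$ and is unchanged by automorphisms of $G$. It is tempered if $\pi$ is.
\item[(A2)] If $\pi$ is the Langlands quotient of $\pi_\xi$, then $\Ad(\pi)=\Ad(\sigma_\xi)$. If $\pi$ is any generic subquotient of $\pi_\xi$, the two have the same twisted $\gamma$-factors.
\item[(A3)] A generic cuspidal representation $\pi$ of $G(\A)$ occurs in the restriction of one of $U_{2,2}(\A)$ \cite[Theorem 4.14]{HS}. The base change of the latter is an isobaric sum of unitary cuspidal representations, compatible with base change at every place. Hence, if $S$ contains the archimedean and ramified places, the partial $L$-function is meromorphic and
\[
L^S(s,\pi,\Ad\otimes\chi)=\prod_{v\in S}\gamma(s,\pi_v,\Ad\otimes\chi_v,\psi_v)\cdot L^S(1-s,\pi,\Ad\otimes\chi^{-1}).
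\]
\end{enumerate}

Put
\[
\Gamma(s,\pi,\chi)=\sgn(\pi)\,\eta(-1)\,\gamma(s,\pi,\Ad\otimes\chi,\psi).
\]
Suppose that $\pi$ is a unitary principal series, induced from characters $\tau_1,\tau_2$ of $E^\times$. Write $\tau^c$ for a Galois conjugate. Then $\Ad(\pi)=1\oplus\eta\oplus\eta\oplus R\oplus R^\vee$, where
\[
R=\eta\tau_1|_{F^\times}\oplus\eta\tau_2|_{F^\times}\oplus\Ind_E^F(\tau_1\tau_2^c)\oplus\Ind_E^F(\tau_1\tau_2^{-1}).
\]
We have $\gamma(\half,\eta,\psi)^2=\eta(-1)$ and $\gamma(\half,R\oplus R^\vee,\psi)=\det R(-1)=\sgn(\pi)$. Therefore
\begin{equation}\label{sign}
\Gamma(\half,\pi,1)=1\quad\text{for unitary principal series.}
\end{equation}

\subsection{Comparison}

For $a\in F^\times$, consider the equation
\begin{equation}\label{fe}
Z(1-s,W,\phi,\cM^*f_s)=\chi(a)\,|a|^{s-1/2}\,\Gamma(s,\pi,\chi)\,Z(s,W,\phi,f_s).
\end{equation}
The next lemma reduces it to the unitary axis.

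\begin{lemma}\label{tube}
Suppose that \eqref{fe} holds in a family $\pi_\xi$ for $\re s=\half$ and a dense set of unitary $\xi$. Then, for every good section and every $\nu$, the quotient $Z(s,\nu,f_s)/L(s,\Ad(\sigma_\xi)\otimes\chi)$ extends to an entire function of $(s,\xi)$, and \eqref{fe} holds identically.
\end{lemma}

\begin{proof}
By Corollary~\ref{conv}, the quotient is holomorphic on the tube $\re s>\max(\frac{11}{24},c\|\re\xi\|)$. The corresponding quotient for $\cM^*f_s$ is holomorphic on the image of this tube under $s\mapsto1-s$. On the unitary axis they agree up to a factor which is entire in $(s,\xi)$ and has no zeros. So they agree, up to this factor, on the convex intersection of the two tubes. We obtain a holomorphic function on a connected tube whose convex hull is the whole space. Bochner's theorem \cite[Theorem 2.5.10]{Ho} completes the proof.
\end{proof}

Call $\pi_\xi$ \emph{basic} if $\sigma$ is supercuspidal (a character of $T$ if $F$ is archimedean) and $\xi$ is unitary and in general position. For nonarchimedean $F$, general position means that all nearby members of the family are irreducible. For archimedean $F$, it means that the infinitesimal character takes no real value on a coroot.

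\begin{theorem}\label{FE}
There is an absolute constant $a_0\in\pm2^{\mathbb Z}$ with the following property. Let $F$ be any local field of characteristic zero, let $\rho,\psi,\chi$ be arbitrary, and let $\pi$ be any irreducible generic representation of $G$. Then the local integrals continue meromorphically to $\mathbb C$, and
\[
Z(1-s,W,\phi,\cM^*f_s)=\sgn(\pi)\,\eta(-1)\,\chi(a_0)\,|a_0|^{s-1/2}\,\gamma(s,\pi,\Ad\otimes\chi,\psi)\,Z(s,W,\phi,f_s).
\]
If $f_s$ is good, then $Z(s,W,\phi,f_s)/L(s,\pi,\Ad\otimes\chi)$ is entire.
\end{theorem}

\begin{proof}
We use two global lemmas, which are proved in the last subsection.

\step{Step 1 - Representations with Iwahori-fixed vectors.}
Let the data be unramified, and let $\pi_\xi$ be a basic unramified principal series. By Lemma~\ref{unique}, the two sides of \eqref{fe} are proportional for almost all $s$ on the unitary axis. By \eqref{unr} and Lemma~\ref{M}(2), they are equal when $a=1$. Lemma~\ref{tube} extends this to all $\xi$. So \eqref{fe} holds with $a=1$ for every generic $\pi$ with an Iwahori-fixed vector. Its integrals are not all zero, by Lemma~\ref{descent}.

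\step{Step 2 - A product formula.}
Let $K$ be a number field and $\rho\in K^\times$, with neither $\rho$ nor $-\rho$ a square. Then the center of $G(K)$ is $\{\pm1\}$. Fix global characters $\psi$ and $\chi$, and a large finite set $S$ of places outside which the data are unramified. For $v\in S$ let $\pi_v$ be basic. Assume that one $\pi_v$ is supercuspidal and that $\prod_S\sgn(\pi_v)=1$.

Let $\pi^{(n)}$ and $v_n$ be as in Lemma~\ref{poincare}, and put $S'=S\cup\{v_n\}$. Take spherical data outside $S'$, and data which are finite under the maximal compact subgroups at $S'$. By Proposition~\ref{unfold} and \eqref{unr},
\[
I(\varphi,\phi,f_s)=\frac{L^{S'}(s,\pi^{(n)},\Ad\otimes\chi)}{b^{S'}(s,\chi)}\prod_{v\in S'}Z(s,W_v,\phi_v,f_{s,v}).
\]
Using also Lemma~\ref{M}(2) and the functional equations of the Hecke $L$-functions $L(ms-j,\chi^m)$, we get
\[
I(\varphi,\phi,\cM f_s)=\frac{L^{S'}(1-s,\pi^{(n)},\Ad\otimes\chi^{-1})}{b^{S'}(s,\chi)}\prod_{v\in S'}Z(1-s,W_v,\phi_v,\cM^*f_{s,v}).
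\]
For large $n$, Corollary~\ref{conv} and Step 1 show that both formulas hold near $\re s=\half$. The left sides are equal, by the functional equation of the Eisenstein series. Apply (A3), cancel the place $v_n$ by Step 1, put $s=\half$, and let $n\to\infty$. The signs in $\Gamma$ have product $1$, so
\[
\prod_{v\in S}Z(\half,W_v,\phi_v,\cM^*f_v)=\prod_{v\in S}\Gamma(\half,\pi_v,\chi_v)\,Z(\half,W_v,\phi_v,f_v).
\]
By continuity this holds for all smooth data. Each factor on the right is a nonzero form, by Lemma~\ref{descent} with $L=1$. Hence there are constants $c_v$ with $\prod_Sc_v=1$ and
\begin{equation}\label{cv}
Z(\half,W_v,\phi_v,\cM^*f_v)=c_v\,\Gamma(\half,\pi_v,\chi_v)\,Z(\half,W_v,\phi_v,f_v).
\end{equation}

The assumptions on the $\pi_v$ can always be met by adding a split place with a supercuspidal representation of the required sign. Varying one $\pi_v$ at a time, we see that $c_v$ depends on $\pi_v$ only through its sign. We write it as $c_v^\pm(\chi_v)$. Then
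\begin{equation}\label{prod}
\prod_{v\in S}c_v^{\epsilon_v}(\chi_v)=1\qquad\text{whenever }\prod_{v\in S}\epsilon_v=1 .
\end{equation}
By Step 1, $c_v^+=1$ when the data are unramified.

\step{Step 3 - Changing $\rho$ and $\psi$.}
Let $\mu_1=(1,2,1,0)$ and $\mu_2=(1,3,1,-1)$. On the roots $e_1+e_4$, $e_1-e_4$, $e_2-e_3$, $e_3-e_4$, they take the values $1,1,1,1$ and $0,2,2,2$. Both are orthogonal to $\lambda$ and to the root of $x_0$.

So conjugation by $\mu_1(a)\mu_2(d)$ identifies the integral for $(\rho d^2,\psi(a\,\cdot))$ with the integral for $(\rho,\psi)$ of a right translate of $f$. The constant of proportionality does not depend on $s$ or $\chi$. The operator $\cM$ commutes with right translation. By Lemma~\ref{M}(3) and (A1), the change of $\psi$ multiplies $\cM^*$ and $\Gamma$ by the same factor. Therefore $c^\pm(\chi)$ depends only on $F$, $E$ and $\chi$.

Every such triple occurs at a place of some global datum as in Step 2. Thus \eqref{cv} holds for all local data and all basic representations. By Corollary~\ref{conv}, $c^\pm$ is continuous in $\chi$.

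\step{Step 4 - Removing the sign.}
If $F$ is nonarchimedean, Lemma~\ref{M}(4) and \eqref{sign} give $c^\pm(1)=1$. By \eqref{prod}, the ratios $c_v^-(\chi_v)/c_v^+(\chi_v)$ at any two distinct places have product $1$. So they are all equal, and their value is $\pm1$. At a finite place where $\chi$ is unramified, $\chi_v$ can be deformed to the trivial character, and the value is therefore $1$. Hence $c^+=c^-$. We call this function $c$. It satisfies $\prod_vc_v(\chi_v)=1$ for every unitary Hecke character.

\step{Step 5 - The field $\Q$.}
Let $K=\Q$, and let $\theta,\theta'$ be characters of $\Q_p^\times$ of finite order. Let $S$ contain $p$ and all places where $(\rho,\psi)$ is not unramified. By Lemma~\ref{approx}, choose $\chi$ of finite order with $\chi_p=\theta$ and $\chi_v=1$ at the other places of $S$.

Apply the lemma again, with $K'$ the class field of $\chi$. We get $\chi'$ with $\chi'_p=\theta'$ which is trivial at the other places of $S$ and at the other ramified places of $\chi$. At each of its remaining ramified places, $\chi_v=1$. So at each $v\ne p$, either one of $\chi_v,\chi'_v$ is trivial, or all the data are unramified. In both cases
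\[
c_v(\chi_v\chi_v')\,c_v(1)=c_v(\chi_v)\,c_v(\chi'_v).
\]
The product formula gives the same identity at $p$. Thus $c_p(\theta\theta')=c_p(\theta)c_p(\theta')$.

Characters of finite order are dense. So $c_p$ is a continuous character of the dual of $\Q_p^\times$, and $c_p(\theta)=\theta(a_p)$ for some $a_p\in\Q_p^\times$. Almost all $a_p$ are units. Also $c_\infty(1)=1$, by the product formula. Hence every even Dirichlet character is trivial on the finite idele $(a_p)$. This forces all $a_p$ to equal one number $a_0\in\Q^\times$.

Any two choices of $\rho$ have a common split prime, so $a_0$ does not depend on $\rho$. Choosing $\rho$ inert at an odd prime shows that $a_0$ is a unit there. Thus $a_0\in\pm2^{\mathbb Z}$, and $c(\theta)=\theta(a_0)$ for $F=\Q_p$ and every $E$. The product formula gives the same result for $F=\mathbb R$.

\step{Step 6 - Arbitrary local fields.}
Over any $K$, the functions $c'_v(\theta)=c_v(\theta)/\theta(a_0)$ satisfy the product formula. They equal $1$ for unramified data and, by Step 5, at all places with $K_v=\Q_p$. Also $\prod_{v\mid\infty}c'_v(1)=1$.

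Let $v$ be finite and $\theta$ of finite order. By Lemma~\ref{approx}, there is a Hecke character with component $\theta$ at $v$, trivial at the archimedean places and the other bad places, and ramified elsewhere only at places of degree one. It gives $c'_v(\theta)=1$. By continuity $c'=1$ for every nonarchimedean $F$. An imaginary quadratic field $K$ then gives the case $F=\mathbb C$.

\step{Step 7 - All generic representations.}
Replacing $\chi$ by $\chi|\cdot|^{it}$, we have proved \eqref{fe} with $a=a_0$ for basic representations and $\re s=\half$. Lemma~\ref{tube} extends it to the whole of their families. Every irreducible generic $\pi$ is a quotient of a member of such a family. By (A2), we obtain the continuation and the functional equation for $\pi$ and good sections. Any section becomes good after multiplication by a nonzero entire function, so they hold for all sections.

In particular, the hypothesis of Lemma~\ref{tube} now holds for every family. Apply that lemma to the family in which $\pi$ is a Langlands quotient. By (A2), the quotient of $Z$ by the $L$-factor of $\pi$ is entire, even for all $\nu\in\cV$.
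\end{proof}

Let $r_1\ge r_2\ge r_3\ge r_4$ be the exponents of $\pi$. These are the real exponents in the Langlands data of the base change of $\tilde\pi$ if $E$ is a field, and of $\tilde\pi$ itself otherwise.

\begin{theorem}\label{Lfactor}
Let $F,\rho,\psi,\chi$ be arbitrary. Let $\pi$ be irreducible and generic, with $r_1-r_2<\half$ and $r_3-r_4<\half$. For every nonzero $W$ in its Whittaker model and every $\phi\ne0$, there is a good section such that
\[
Z(s,W,\phi,f_s)=L(s,\pi,\Ad\otimes\chi).
\]
\end{theorem}

\begin{proof}
Write $L(s)$ for the right side, and $Z^\circ=Z/L$.

\step{Step 1 - There is no common zero.}
Suppose that $Z^\circ$ vanishes at $s_0$ for all $W$, all $\phi$ and all good sections. By the functional equation we may assume $\re s_0\ge\half$. Using $g_0$, we can apply Lemma~\ref{descent} on $\re s>\frac{11}{24}$. It shows that $L$ has a pole at $s_0$, and that all $\ell_s/L$ and $\ell_s'/L$ vanish there.

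The summands of $\Ad(\pi)$ have exponents $r_j-r_i$. Only those with $r_i-r_j\ge\half$ contribute to the pole, and these have $i\le2<j$. In both cases below we use Jacquet integrals of functions supported in the open Bruhat cell, as in \cite[\S9]{JPSS}.

Suppose first that $r_2>r_3$. Then $\tilde\pi$ is a quotient of a representation induced from a standard module $\tau$ of the Siegel Levi subgroup $GL_2(E)$. By the hypothesis, $\tau$ is irreducible, and a twist of it has exponents smaller than $\frac14$ in absolute value. Let $\tau'$ be its conjugate dual. The summands with $i\le2<j$ make up $\eta\otimes\As(\tau')$.

For any Whittaker function $W'$ of $\tau'$ and any $\Psi\in C_c^\infty(N_S)$, the open cell gives $W$ with
\[
W(d)=|\det d|^2\,W'(d)\int_{N_S}\Psi(n)\,\psi_N(dnd^{-1})\,dn\qquad(d\in D).
\]
The last factor, as a function of $(0,1)d$, is the multiplier by which $\Psi$ acts on $\mathcal S(X_\lambda)$. By \cite{DM}, the $\ell_s$ therefore span a space containing all the integrals
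\[
\int_{U_{e_3}\backslash D}W'(d)\,\Phi((0,1)d)\,\chi\eta(\det d)\,|\det d|^s\,dd .
\]
One of these has a pole at $s_0$ of the same order as $L(s,\As(\tau')\otimes\chi\eta)$. This is \cite[Theorem 1(iii)]{BP} if $E$ is a field, and \cite[Theorem 2.7]{JPSS} or \cite[Theorem 2.7]{Ja} otherwise. We have reached a contradiction.

Suppose next that $r_2=r_3$. Then only $(i,j)=(1,4)$ can contribute, and $r_1>r_2=r_3>r_4$. So $\tilde\pi$ is a quotient of a representation induced from the Klingen parabolic subgroup, with a quasi-character $\tau$ on the factor $E^\times$. The relevant summand is $\eta\tau^{-1}|_{F^\times}$, whose exponent is greater than $-1$. Hence the pole is simple, and $\chi\eta\tau^{-1}|\cdot|^{s_0}$ is trivial on $F^\times$. The open cell gives $W$ with
\[
W(\diag(y,1))=|y|^3\tau(y)^{-1}\Phi_1(y),\qquad\Phi_1\in\mathcal S(F),\quad\Phi_1(0)\ne0 .
\]
Then $\ell'_s(W)$ is a Tate integral with a pole at $s_0$. This is again a contradiction.

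\step{Step 2 - Prescribing $W$ and $\phi$.}
For a given $s_0$, consider the $\nu\in\cV$ such that $Z^\circ(s_0,\nu,f)=0$ for all good sections. They form a closed $GV$-stable subspace, which is proper by Step 1. If it contained $W\otimes\phi$, it would contain $W\otimes\omega$, since $\omega$ is irreducible under $V$. It would then be all of $\cV$, since $\pi$ is irreducible. So, for our fixed $W$ and $\phi$, the functions $Z^\circ(s,W,\phi,f_s)$ have no common zero. They form an ideal in the ring of entire functions.

\step{Step 3 - A single section.}
It suffices to find two elements $g_1,g_2$ of this ideal without a common zero, for such a pair generates the unit ideal. Let $F$ be archimedean, and take any $g_1\ne0$. The good sections form a Fr\'echet space, on which $Z^\circ$ is continuous by the closed graph theorem. Each of the countably many zeros of $g_1$ defines a proper closed subspace. Baire's theorem gives a section outside all of them, and hence $g_2$.

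Let $F$ be nonarchimedean. In \eqref{open}, take $W'(\diag(y,1))$ supported near $y=1$ and $\phi'$ supported near $x_0$. This gives an entire section with $Z(s,W',\phi',f_s)=1$. Since $W\otimes\phi$ generates $\cV$, there is also one with $Z(s,W,\phi,f_s)=1$. So we may take $g_1=g_0/L$, which has finitely many zeros modulo $2\pi i/\log q$. Shifting $s$ by this period preserves good sections and their level. Thus the preceding argument applies to the good sections of one sufficiently deep level.
\end{proof}

Call a global section $f_s=\bigotimes f_{s,v}$ good if each factor is good and almost all factors equal $b_v(s,\chi_v)f^\circ_{s,v}$.

\begin{theorem}\label{global}
Let $K$ be a number field and $\chi$ a unitary Hecke character. Let $\pi$ be a unitary generic cuspidal representation of $U_{2,2}(\A)$ or $GL_4(\A)$, and let $L(s,\pi,\Ad\otimes\chi)$ be the product of the Artin factors over all places. Let $\varphi\in\pi$ and $\phi\ne0$ be factorizable, with $W_\varphi$ not identically zero on $G(\A)$. Then $I(\varphi,\phi,f_s)/L(s,\pi,\Ad\otimes\chi)$ is entire for every good section, and there is a good section with
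\[
I(\varphi,\phi,f_s)=L(s,\pi,\Ad\otimes\chi).
\]
\end{theorem}

\begin{proof}
By (A3), the exponents at each place are those of a unitary generic representation of $GL_4$. So they are symmetric about $0$ and smaller than $\half$ in absolute value, and the hypothesis of Theorem~\ref{Lfactor} holds. Now combine Proposition~\ref{unfold} and \eqref{unr} with Theorems~\ref{FE} and~\ref{Lfactor} at the finitely many remaining places.
\end{proof}

\subsection{Globalization of Representations and Characters}

It remains to prove the two lemmas used for Theorem~\ref{FE}.

\begin{lemma}\label{poincare}
Let $K$, $\rho$, $\psi$, $S$ and $\pi_v=\Ind(\sigma_{v,\xi_v})$ be as in Step 2 of the proof of Theorem~\ref{FE}. There are generic cuspidal representations $\pi^{(n)}$ of $G(\A)$ and places $v_n\notin S$ with these properties:
\begin{enumerate}
\item[(1)] $\pi^{(n)}$ is spherical outside $S\cup\{v_n\}$ and has an Iwahori-fixed vector at $v_n$;
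\item[(2)] for $v\in S$ we have $\pi^{(n)}_v\cong\Ind(\sigma_{v,\xi_{v,n}})$, with $\xi_{v,n}\to\xi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_0\in S$ be a place where $\pi_{v_0}$ is supercuspidal. Let $u$ be a smooth function on $G(K_S)$ which transforms under $N$ by $\psi_N^{-1}$ and has compact support modulo $N$. Assume that $u$ is invariant under $-1\in G(K)$ and is $\pi_{v_0}$-isotypic. Fix a compact set $\Omega\subset G(K_S)$ and a place $v_1\notin S$.

Extend $u$ to $G(\A)$ as follows. At $v_1$ use the right Iwahori-invariant function supported on $N$ times the Iwahori subgroup. At the other places use the spherical function supported on $NG(\mathcal O_v)$. The series $P_u(g)=\sum_{N(K)\backslash G(K)}u(\gamma g)$ is square-integrable. It is cuspidal, because it is $\pi_{v_0}$-isotypic, and it is orthogonal to all cusp forms without Whittaker coefficients. For $g\in\Omega$,
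\[
\langle gP_u,P_u\rangle=\sum_{\gamma\in N(K)\backslash G(K)}\int_{N(K)\backslash G(\A)}u(\gamma xg)\,\overline{u(x)}\,dx .
\]

Suppose that $\gamma\notin B(K)$ contributes. View $\gamma$ in $SL_4(E)$. In some fundamental representation it moves the highest weight vector $e$ off its line. Let $z\in E^\times$ be the coefficient of $\gamma e$ at a minimal weight which occurs in it. This coefficient is unchanged when $\gamma$ is multiplied on either side by $N(\A)$. So $z$ is bounded at $S$ in terms of $u$ and $\Omega$, is integral elsewhere, and is divisible by $v_1$. This contradicts the product formula once $v_1$ has large norm.

Thus only $\gamma\in T(K)$ contribute, and integration over $[N]$ leaves $\gamma=\pm1$. Hence $\langle gP_u,P_u\rangle$ is a positive multiple of $\langle gu,u\rangle$ on $\Omega$. So the representation generated by the functions $u$ is weakly contained in the set of $S$-components of generic cuspidal representations satisfying (1).

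This representation weakly contains $\bigotimes_S\pi_v$. Indeed, $\sigma_{v,\xi_v}$ is weakly contained in the Gelfand--Graev representation of its Levi subgroup. Conjugating by the center of that Levi subgroup makes $\psi_N$ tend to the character which agrees with it on the Levi subgroup and is trivial on the unipotent radical. By continuity of induction, $\pi_v$ is weakly contained in $L^2(N\backslash G,\psi_N^{-1})$, and hence in the part on which $-1$ acts by $\sgn(\pi_v)$. We therefore obtain $\pi^{(n)}$ satisfying (1), with $\pi_v^{(n)}\to\pi_v$ in the unitary dual for $v\in S$.

At finite $v$, property (2) follows from the continuity of the cuspidal support \cite{Ta}. Let $v$ be archimedean. The infinitesimal characters converge, and $\pi_v^{(n)}$ eventually contains a fixed type of the maximal compact subgroup. All principal series with these infinitesimal characters are irreducible \cite{SpV}. So, along a subsequence, $\pi_v^{(n)}$ is the principal series of a character $\xi_n'$ of $T$, and $\xi'_n\to\xi'$.

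If $\Ind(\xi')\not\cong\pi_v$, choose a test function $\Psi$, finite under the maximal compact subgroup, which kills $\Ind(\xi')$ but not $\pi_v$. Then $\|\pi_v^{(n)}(\Psi)\|^2$ is the largest eigenvalue of $\Ind(\xi'_n)(\Psi^**\Psi)$ on a fixed finite-dimensional space. It tends to $0$, which contradicts $\pi_v^{(n)}\to\pi_v$. So $\xi'$ is Weyl conjugate to the inducing character of $\pi_v$, and (2) follows.
\end{proof}

The second lemma is a variant of Chevalley's theorem on congruence subgroups of units.

\begin{lemma}\label{approx}
Let $S$ be a finite set of places of $K$, let $\theta$ be a character of $\prod_SK_v^\times$ of finite order, and let $K'/K$ be a finite Galois extension. Then $\theta$ extends to a Hecke character of finite order whose ramified places outside $S$ have degree one over $\Q$ and split completely in $K'$.
\end{lemma}

\begin{proof}
Extending $\theta$ trivially, we may assume that $S$ contains the archimedean places and that the ring of $S$-integers is principal. Let $\Delta$ be its unit group and $n$ the order of $\theta$. The elements of $K'^\times$ having a power in $\Delta$ form a finitely generated group, in which $\Delta$ has finite index $m$. So an element of $\Delta$ which is an $nm$-th power in $K'$ lies in $\Delta^n$.

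By the Grunwald--Wang theorem \cite[Theorem 9.1.11]{NSW}, an element of $K'$ which is a $2nm$-th power at a set of places of density one is an $nm$-th power. Consider the finitely many classes of $\Delta/\Delta^{2nm}$ outside $\Delta^n$. For each, we can therefore choose a place of $K'$ of degree one over $\Q$, prime to $2nm$ and to $S$, at which it is not a $2nm$-th power.

Let $S_1$ be the set of places of $K$ below these, with residue fields $k_v$. The kernel of $\Delta\to\prod_{S_1}k_v^\times$ lies in $\Delta^n$. So $\theta^{-1}|_\Delta$ comes from a character $\theta_1$ of $\prod_{S_1}k_v^\times$. Then $\theta\theta_1$ is the required character of
\[
\Bigl(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\mathcal O_v^\times\Bigr)\Big/\Delta=\A^\times/K^\times.\qedhere
\]
\end{proof}

\end{document}
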